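\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{capsit}{.2cm}{.2cm}{\itshape}{}{\scshape}{.}{1em}{}
\newtheoremstyle{capsrm}{.2cm}{.2cm}{}{}{\scshape}{.}{1em}{}
\theoremstyle{capsit}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{capsrm}
\newtheorem{example}{Example}[section]

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\at}[2]{\langle #1;#2\rangle}

\title{G-dinaturality without rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Petri\'c's theorem that two graphs guarantee the
dinaturality of a composite exactly when their amalgamation has no alternating
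loop. Necessity comes from an explicit counterexample in finite sets, and
sufficiency from a numbering of the components. His application, that the
canonical transformations of bicartesian closed categories are dinatural, is
proved without cut elimination.
\end{abstract}

\section{Introduction}

The purpose of this note is to give short, self-contained proofs of the two
results of Petri\'c's paper \cite{P03}. The dinatural transformations of Dubuc
and Street \cite{DS70} are not closed under composition (see also
\cite{BFSS90}). Extending the work of Eilenberg and Kelly \cite{EK66},
Petri\'c attached a graph to each such transformation. His main theorem
\cite[Theorem~2.2]{P03} says that all composites with a given pair of graphs
are dinatural if and only if the amalgamation of these graphs has no
alternating loop. He proved it by constructing a free category and solving a
word problem in it with two rewrite systems. McCusker and Santamaria
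\cite{MS18,MS21} rediscovered the criterion and gave another proof, based on
reachability in Petri nets.

In Section~2 we prove both directions of the theorem directly. If there is a
loop, we write down two transformations on finite sets whose composite is not
dinatural. If there is none, we write down a list of morphisms leading from one
side of the required equation to the other. The second argument is a
compressed form of the known one. The first replaces the whole analysis of the
free category.

Petri\'c's second result, obtained from the criterion and a cut elimination
theorem, is that the canonical transformations of a bicartesian closed category
are g-dinatural. The cartesian closed case is due to Girard, Scedrov and Scott
\cite{GSS92}, who used normal forms. In Sections~3 and~4 we prove the full
result by one induction on formulae and one on terms, using a logical relation
defined by orthogonality. The sources of our methods are discussed at the ends
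of Sections~2 and~4. No result from the papers cited is used in the proofs.

\medskip\noindent{\bf Notation.}
The composite of $g:A\to B$ and $h:B\to C$ is $hg$, and the identity on $A$ is
$\id_A$. Each argument of a functor $F$ of several variables is either
covariant ({\em positive}) or contravariant ({\em negative}). When some of the
argument places have been singled out, $F\at{u}{v}$ is the value of $F$ with
$u$ in the positive and $v$ in the negative ones among them. The remaining
places then hold fixed objects, or their identities.

\medskip\noindent{\bf Bicartesian closed categories.}
Such a category has a terminal object $\rI$, an initial object $\rO$, products
$A\times B$, coproducts $A+B$ and exponentials $A\imp B$. We write
$\pi^1,\pi^2$ for the projections, $\iota^1,\iota^2$ for the injections,
$\langle g,h\rangle$ for pairing, $[g,h]$ for copairing, and $!$ for the
morphisms into $\rI$ and out of $\rO$. Evaluation is
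$\eps:A\times(A\imp B)\to B$. The abstraction of $g:A\times U\to B$ is the
unique $\Lambda(g):U\to(A\imp B)$ with $\eps(\id_A\times\Lambda(g))=g$. On
morphisms,
\[
g\times h=\langle g\pi^1,h\pi^2\rangle,\qquad
g+h=[\iota^1g,\iota^2h],\qquad
g\imp h=\Lambda(h\eps(g\times\id)).
\]

\section{Graphs and the criterion for composition}

We first recall the definitions of \cite{P03}. Take signed left-hand argument
places $x_1,\ldots,x_m$ and signed right-hand argument places
$y_1,\ldots,y_n$. Call a place an {\em input} if it is left-hand and positive,
or right-hand and negative. Call it an {\em output} otherwise. A {\em graph}
$\Phi$ is given by a partition of the places into {\em components}. Its edges
join every input to every output of the same component. A component having
only inputs or only outputs gets one auxiliary vertex, which is joined to all
its places.

Let $F$ and $G$ be functors with arguments and values in a category $\cA$,
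whose variances are the signs of the $x$'s and of the $y$'s respectively. If
$X$ assigns an object to each component of $\Phi$, we get objects $F(X)$ and
$G(X)$ by putting in each place the object of its component. A
{\em transformation} from $F$ to $G$ with the graph $\Phi$ is a family of
morphisms $\alpha(X):F(X)\to G(X)$. It is {\em g-dinatural in a component} $K$
if, for every $f:A\to C$ and every choice of objects for the other components,
\begin{equation}\label{hex}
G\at{\id_C}{f}\;\alpha(C)\;F\at{f}{\id_C}
\;=\;
G\at{f}{\id_A}\;\alpha(A)\;F\at{\id_A}{f}.
\end{equation}
Here only the places of $K$ and the object assigned to $K$ are displayed. Both
sides go from $F\at{A}{C}$ to $G\at{C}{A}$. On the left the inputs of $K$ hold
$f$ and its outputs hold $\id_C$. On the right the inputs hold $\id_A$ and the
outputs hold $f$. The transformation is {\em g-dinatural} if it is so in all
components.

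Let $\Psi$ be a second graph, with the same signed $y$'s as its left-hand
places and with right-hand places $z_1,\ldots,z_p$. The {\em amalgamation}
$\Phi+\Psi$ is obtained by glueing the two graphs along the $y$'s, keeping
their edges distinct. Its connected components partition the $x$'s and $z$'s,
and so determine a graph $\Psi\Phi$. (A component containing no $x$ and no $z$
is kept, as a component without places.) If $\alpha$ goes from $F$ to $G$ with
the graph $\Phi$, and $\beta$ from $G$ to $H$ with the graph $\Psi$, then
$(\beta\alpha)(X)=\beta(X)\alpha(X)$ is a transformation with the graph
$\Psi\Phi$. We say that $\Phi+\Psi$ {\em provides g-dinaturality} if
$\beta\alpha$ is g-dinatural for all $\cA$, $F$, $G$, $H$ and all g-dinatural
$\alpha$ and $\beta$.

An {\em alternating loop} is a closed walk of positive length in $\Phi+\Psi$
whose edges belong in turn to $\Phi$ and to $\Psi$, the last and the first edge
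being also in different graphs.\footnote{The last clause is automatic, as noted
in \cite{P03}. The inner vertices of the walk are $y$'s, and their signs
alternate. If the length were odd, the initial vertex would be adjacent, within
one graph, to both an input and an output, which is impossible.}

Each $y_j$ lies in one component of $\Phi$ and in one component of $\Psi$. It
is an output of one of them and an input of the other, and we regard it as an
arrow from the former to the latter. This defines a directed graph $D$, whose
{\em nodes} are the components of $\Phi$ and of $\Psi$. The positive $y$'s lead
from $\Phi$ to $\Psi$, and the negative ones lead back.

\begin{lemma}\label{loops}
There is an alternating loop in $\Phi+\Psi$ iff there is a directed cycle
in~$D$.
\end{lemma}

\begin{proof}
An edge between two $y$'s is the same thing as a node of $D$ together with an
arrow entering it and an arrow leaving it. Since the nodes on a directed cycle
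belong in turn to $\Phi$ and $\Psi$, its arrows are the vertices of an
alternating loop. Conversely, each vertex of an alternating loop meets edges of
both graphs. So it is a $y$, and its two edges in the loop sit at its two ends
in $D$. Traversed in the appropriate direction, the loop is therefore a closed
directed walk in $D$, and such a walk contains a cycle.
\end{proof}

The smallest loop already shows why composition fails.

\begin{example}
In finite sets, let $\alpha(A):\{*\}\to\Hom(A,A)$ select the identity. Let
$\beta(A):\Hom(A,A)\to\{0,1\}$ be constant with the value $\chi(A)$, where
$\chi(A)=0$ if $A$ is empty and $\chi(A)=1$ otherwise. For $\beta$ and
$f:A\to C$, equation (\ref{hex}) compares two functions on $\Hom(C,A)$. If this
set has an element, then $\chi(A)=\chi(C)$, so the equation holds. For
$\beta\alpha$, equation (\ref{hex}) asserts $\chi(C)=\chi(A)$ unconditionally,
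and this is false for $\emptyset\to\{*\}$.
\end{example}

The same construction works for every loop.

\begin{lemma}\label{nec}
If $D$ has a directed cycle, then $\Phi+\Psi$ does not provide g-dinaturality.
\end{lemma}

\begin{proof}
Let $\cA$ be the small category of hereditarily finite sets and all functions
between them. Let $F$ and $H$ be constant with the values $\{*\}$ and
$\{0,1\}$, and put
\[
G(Y_1,\ldots,Y_n)=\prod\Hom(Y_i,Y_j),
\]
the product being over all pairs of a negative $y_i$ and a positive $y_j$ in
the same component of $\Phi$. Let $\alpha(X)$ select the tuple of identities.
For a component $K$ of $\Phi$, both sides of (\ref{hex}) select the tuple with
$f$ in the factors belonging to $K$ and identities in the others. So $\alpha$
is g-dinatural.

Choose a component $L$ of $\Psi$ on the cycle. Let $\beta(X)$ be the constant
function with the value $\chi(X_L)$, where $X_L$ is the object assigned to $L$.
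In a component other than $L$, equation (\ref{hex}) for $\beta$ compares two
constant functions with the same value. In $L$, it compares the constant
functions with the values $\chi(C)$ and $\chi(A)$ on the set
$G\at{A}{C}=G(Y_1,\ldots,Y_n)$. If this set is empty, they are equal.
Otherwise take an element of it, and let
$y_{i_1},y_{j_1},\ldots,y_{i_r},y_{j_r}$ be the arrows of the cycle, starting
from $L$. Then $y_{i_s}$ is negative, $y_{j_s}$ is positive, and they share a
component of $\Phi$. For $s<r$, the places $y_{j_s}$ and $y_{i_{s+1}}$ share a
component of $\Psi$ other than $L$, so they hold the same set. Our element thus
supplies functions
\[
C=Y_{i_1}\to Y_{j_1}=Y_{i_2}\to Y_{j_2}=\cdots\to Y_{j_r}=A.
\]
As we also have $f:A\to C$, it follows that $\chi(A)=\chi(C)$. So $\beta$ is
g-dinatural.

In the component of $\Phi+\Psi$ containing $L$, equation (\ref{hex}) for
$\beta\alpha$ says that $\chi(C)=\chi(A)$. This fails for
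$f:\emptyset\to\{*\}$.
\end{proof}

\begin{lemma}\label{suf}
If $D$ has no directed cycle, then $\Phi+\Psi$ provides g-dinaturality.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be g-dinatural. Fix a component $\Theta$ of
$\Phi+\Psi$, a morphism $f:A\to C$, and objects for the other components.
Outside $\Theta$, nodes keep these objects and places hold their identities
throughout the proof.

Number the nodes in $\Theta$ by $1,\ldots,N$ so that every arrow leads to a
larger number. Add nodes $0$ and $N+1$. Regard an $x$ or a $z$ that is an input
of the node $i$ as an arrow $0\to i$, and one that is an output of $i$ as an
arrow $i\to N+1$. Every place $w$ of $\Theta$ is now an arrow $i\to j$ with
$i<j$. For $0\le r\le N$, let $X^r$ assign $A$ to the nodes $0,\ldots,r$ and
$C$ to the nodes $r+1,\ldots,N+1$, and put
\[
u^r(w)=\begin{cases}
\id_A & \text{if } j\le r,\\
f & \text{if } i\le r<j,\\
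\id_C & \text{if } r<i.
\end{cases}
\]
Then $u^r(w)$ goes from the object at the tail of $w$ to the object at its
head. Hence, with $u^r(w)$ in each place $w$, we have a well-defined composite
\[
h_r=H(u^r)\;\beta(X^r)\;G(u^r)\;\alpha(X^r)\;F(u^r)\;:\;
F\at{A}{C}\to H\at{C}{A}.
\]
The morphisms $h_0$ and $h_N$ are the left and the right side of (\ref{hex})
for $\beta\alpha$. It remains to show that $h_{r-1}=h_r$ for $1\le r\le N$.

In passing from $r-1$ to $r$, the object at the node $r$ changes from $C$ to
$A$, its inputs change from $f$ to $\id_A$, and its outputs change from $\id_C$
to $f$. Nothing else changes. Let $v$ be $\id_A$ on the inputs of $r$, $\id_C$
on its outputs, and equal to $u^r$ elsewhere. If $r$ is a component of $\Phi$,
functoriality of $F$ and $G$ gives
\begin{align*}
h_{r-1}&=H(u^r)\,\beta(X^r)\,G(v)\,
\bigl(G\at{\id_C}{f}\,\alpha(C)\,F\at{f}{\id_C}\bigr)\,F(v),\\
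h_{r}&=H(u^r)\,\beta(X^r)\,G(v)\,
\bigl(G\at{f}{\id_A}\,\alpha(A)\,F\at{\id_A}{f}\bigr)\,F(v).
\end{align*}
The terms in large parentheses are the two sides of (\ref{hex}) for $\alpha$ in
the component $r$, with the other objects given by $X^r$. So they are equal.
If $r$ is a component of $\Psi$, then in the same way $h_{r-1}$ and $h_r$ are
$H(v)\,e\,G(v)\,\alpha(X^r)\,F(u^r)$, with $e$ the left and the right side of
(\ref{hex}) for $\beta$ in the component~$r$.
\end{proof}

The three lemmata together give Petri\'c's main theorem.

\begin{theorem}\label{main}
The amalgamation $\Phi+\Psi$ provides g-dinaturality iff it has no alternating
loop.
\end{theorem}

The proofs apply to each component of $\Phi+\Psi$ separately, and they show
that the one category of finite sets detects every failure. The proof of
Lemma~\ref{suf} is unchanged if the functors take their values in a second
category, as they do in \cite{MS21}.

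We now compare this with the earlier proofs. The idea of carrying $f$ through
the amalgamation one component at a time is common to \cite{P03}, \cite{MS18}
and \cite{MS21}, and goes back to \cite{EK66}. Our $D$ is essentially the Petri
net of McCusker and Santamaria. What Lemma~\ref{suf} saves is the study of
which intermediate stages can be reached, by reductions or by firings: once the
nodes are numbered, all the stages needed are given by one formula.

For necessity, it is not enough to observe that a cycle obstructs these moves.
One also needs a category in which the two sides of (\ref{hex}) really differ,
and this is the reason for the free category and the confluence arguments of
\cite{P03}. Lemma~\ref{nec} avoids both. Its counterexample is an analogue for
sets of the familiar fact that a closed loop in finite-dimensional vector
spaces computes the dimension. Particular failures of composition have long
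been known, but we know of no earlier concrete example covering every
amalgamation with a loop.

\section{Canonical transformations and terms}

{\em Formulae} are built from letters, $\rI$ and $\rO$, which we call
{\em atoms}, by $\times$, $+$ and $\imp$. {\em Terms} $t:T\to S$, for formulae
$T$ and $S$, are built from $\id$, $\pi^1$, $\pi^2$, $\iota^1$, $\iota^2$, $!$
and $\eps$ by composition, pairing, copairing and abstraction, respecting
types.

Let $\cB$ be a bicartesian closed category. A formula defines a functor with
values in $\cB$, having one argument place for each occurrence of a letter. The
place is negative iff the occurrence lies in an odd number of left arguments of
$\imp$. A term $t:T\to S$ has a value in $\cB$ for each assignment of objects
to its letters. So it determines a transformation from $T$ to $S$, whose graph
has one component for each letter, consisting of the occurrences of that letter
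in $T$ and $S$.

The {\em canonical transformations} of \cite[Section~3]{P03} are transformations
between these functors, the functors being treated as formal expressions. The
primitive ones are the identities, the unit, associativity and commutativity
isomorphisms of $\times$, diagonals, codiagonals, injections, the morphisms
$!$, evaluation, and the unit $B\to(A\imp(A\times B))$. All of these are taken
at arbitrary functors given by formulae, with independent arguments. The others
are generated by $\times$, $+$, $\imp$, identification of components, and
composition.

\begin{lemma}\label{terms}
Every canonical transformation, together with its graph, is determined by a
term.
\end{lemma}

\begin{proof}
The isomorphisms of $\times$ and the diagonals are built by pairing from
projections, identities and $!$. The codiagonal is $[\id,\id]$, the unit is
$\Lambda(\id)$, and the remaining primitives are terms already. For $\times$,
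$+$ and $\imp$, make the letters of the two terms disjoint and use the formulae
at the end of Section~1. To identify components, identify their letters. For a
composite, rename the letters of the two terms so that there is one letter for
each component of the amalgamation. The target of the first term is then the
source of the second, and we compose them.
\end{proof}

Alternating loops do occur in composites of canonical transformations
\cite[Section~3]{P03}, so Theorem~\ref{main} does not by itself show that these
are g-dinatural. Instead of removing the loops by cut elimination, we shall
strengthen (\ref{hex}) to a property that is preserved by composition.

\section{Points and tests}

Fix a morphism $f_q:A_q\to C_q$ of $\cB$ for every letter $q$. The notation
$T\at{\id_A}{f}$ now means that the positive occurrences of each $q$ hold
$\id_{A_q}$ and the negative ones hold $f_q$, and similarly in the other cases.

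We work in $\cB\times\cB$, which is bicartesian closed componentwise. Formulae
and terms will stand for their values in $\cB\times\cB$ when each $q$ is
assigned $(A_q,C_q)$. Thus a term $t$ stands for the pair $(t(A),t(C))$. Call a
morphism of $\cB\times\cB$ {\em diagonal} if its two components are equal.
Diagonal morphisms are closed under composition, pairing, copairing and $\imp$.

A {\em point} of a formula $T$ is a morphism $x:(Z,Z)\to T$, and a {\em test}
on $T$ is a morphism $k:T\to(W,W)$, where $Z$ and $W$ are arbitrary objects of
$\cB$. Every $T$ has the following point and test:
\[
a_T=(T\at{\id_A}{f},\,T\at{f}{\id_C}),\qquad
b_T=(T\at{f}{\id_A},\,T\at{\id_C}{f}).
\]
For a letter, $a_q=(\id,f_q)$ and $b_q=(f_q,\id)$. For $\rI$ and $\rO$, both
are identities. For compound formulae,
\begin{align*}
a_{T\times S}&=a_T\times a_S, & a_{T+S}&=a_T+a_S, & a_{T\imp S}&=b_T\imp a_S,\\
b_{T\times S}&=b_T\times b_S, & b_{T+S}&=b_T+b_S, & b_{T\imp S}&=a_T\imp b_S.
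\end{align*}
For a term $t:T\to S$, the two components of $b_S\,t\,a_T$ are the two sides of
(\ref{hex}). So we have to show that $b_S\,t\,a_T$ is diagonal.

Say that a point $x$ and a test $k$ of the same formula are {\em orthogonal} if
$kx$ is diagonal. For a class $M$ of points, let $M^\perp$ be the class of
tests orthogonal to all of them, and likewise for a class of tests. As for any
binary relation, $M\subseteq M^{\perp\perp}$ and
$M^{\perp\perp\perp}=M^\perp$. We define a class $P_T$ of points and a class
$Q_T$ of tests by induction on $T$:
\begin{align*}
P_T&=\{b_T\}^\perp\qquad\text{for an atom } T,\\
P_{T\times S}&=(Q_T\,\pi^1\cup Q_S\,\pi^2)^\perp,\\
Q_{T+S}&=(\iota^1P_T\cup\iota^2P_S)^\perp,\\
P_{T\imp S}&=\{x\imp k\mid x\in P_T,\ k\in Q_S\}^\perp.
\end{align*}
In each case the other class is the orthogonal of the one displayed. Hence
$P_T=Q_T^\perp$ and $Q_T=P_T^\perp$ for every $T$. It follows that, for points
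$z$, $u$ and tests $k$ of the appropriate formulae:
\begin{itemize}
\item[(i)] $z\in P_{T\times S}$ iff $\pi^1z\in P_T$ and $\pi^2z\in P_S$;
\item[(ii)] $k\in Q_{T+S}$ iff $k\iota^1\in Q_T$ and $k\iota^2\in Q_S$;
\item[(iii)] $u\in P_{T\imp S}$ iff $\eps(x\times u)\in P_S$ for every
$x\in P_T$;
\item[(iv)] $P_T$ is closed under precomposition, and $Q_T$ under
postcomposition, with diagonal morphisms.
\end{itemize}
For (iii), note that $(x\imp k)u=\Lambda(k\eps(x\times u))$, which is diagonal
iff $k\eps(x\times u)$ is, because abstraction is a bijection. From (i), (ii)
and (iv) we also get:
\begin{itemize}
\item[(v)] if $x\in P_T$ and $y\in P_S$, then $x\times y\in P_{T\times S}$; if
$k\in Q_T$ and $l\in Q_S$, then $k+l\in Q_{T+S}$.
\end{itemize}

\begin{lemma}\label{formulae}
For every formula $T$, we have $a_T\in P_T$ and $b_T\in Q_T$.
\end{lemma}

\begin{proof}
We use induction on the formula. For an atom, $b_Ta_T$ is diagonal, and
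$b_T\in\{b_T\}^{\perp\perp}$.

For a product, $a_T\times a_S\in P_{T\times S}$ by (v). For every
$z\in P_{T\times S}$, the morphism
$(b_T\times b_S)z=\langle b_T\pi^1z,\,b_S\pi^2z\rangle$ is diagonal by (i).
So $b_T\times b_S\in Q_{T\times S}$.

For a coproduct, $b_T+b_S\in Q_{T+S}$ by (v). For every $k\in Q_{T+S}$, the
morphism $k(a_T+a_S)=[k\iota^1a_T,\,k\iota^2a_S]$ is diagonal by (ii). So
$a_T+a_S\in P_{T+S}$.

For an exponential, $a_T\imp b_S$ is one of the tests that define
$P_{T\imp S}$, so it belongs to $Q_{T\imp S}$. For $x\in P_T$ and $k\in Q_S$,
the morphism
\[
(x\imp k)(b_T\imp a_S)=(b_Tx)\imp(ka_S)
\]
is diagonal. So $b_T\imp a_S\in P_{T\imp S}$.
\end{proof}

\begin{lemma}\label{sound}
For every term $t:T\to S$, every $x\in P_T$ and every $k\in Q_S$, the morphism
$ktx$ is diagonal.
\end{lemma}

\begin{proof}
The assertion about $t$ is equivalent to $tP_T\subseteq P_S$, and also to
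$Q_S\,t\subseteq Q_T$. We use induction on $t$.

The first inclusion is evident for identities and is preserved by composition.
By (i), it holds for projections and is preserved by pairing. By (ii), the
second inclusion holds for injections and is preserved by copairing.

The classes $P_{\rI}$ and $P_{\rO}$ consist of the diagonal points. For
$t={!}:T\to\rI$, the point $tx$ is diagonal, since $\rI$ is terminal. So
$tx\in P_{\rI}$. For $t={!}:\rO\to S$, the morphism $kt$ is diagonal, since
$\rO$ is initial. As $x\in P_{\rO}$ is diagonal too, so is $ktx$.

For evaluation, let $z\in P_{T\times(T\imp S)}$. By (i), (iii) and (iv),
\[
\eps z=\eps(\pi^1z\times\pi^2z)\langle\id,\id\rangle\in P_S.
\]
For abstraction, suppose the assertion holds for $g:T\times U\to S$, and let
$u\in P_U$. For every $x\in P_T$ we have, by (v),
\[
\eps(x\times\Lambda(g)u)=g(x\times u)\in P_S.
\]
Hence $\Lambda(g)u\in P_{T\imp S}$ by (iii).
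\end{proof}

By Lemmata~\ref{formulae} and~\ref{sound}, $b_S\,t\,a_T$ is diagonal for every
term $t:T\to S$. When all but one of the $f_q$ are identities, this is
equation (\ref{hex}) in the component of the remaining letter. With
Lemma~\ref{terms}, we obtain the final theorem of \cite{P03}.

\begin{theorem}\label{can}
In every bicartesian closed category, all canonical transformations are
g-dinatural.
\end{theorem}

Since the $f_q$ were arbitrary, we have in fact proved dinaturality in the
sense of \cite{DS70} in all the variables at once.

The methods of this section have well-known sources. Lemma~\ref{sound} is a
fundamental lemma of logical relations, as in \cite{R83}. The derivation of
dinaturality from the relation generated by the graph of $f$, which is the role
of Lemma~\ref{formulae}, is the argument of Plotkin and Abadi \cite{PA93}. A
recent version for Chu spaces, with relations on both points and states, is
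\cite[Lemma~7.6]{DHPP26}. Classes closed under double orthogonality come from
Girard \cite{G87}. They were used for parametricity by Pitts \cite{Pi00}, and
developed categorically by Hyland and Schalk \cite{HS03}.

The particular choice made here is to let both $Z$ and $W$ vary, and to take
equality of the two components as the orthogonality. This makes the relational
argument work in an arbitrary $\cB$, which need not have pullbacks or enough
global elements, and it makes the treatment of coproducts dual to that of
products. So we need neither a Grothendieck topology, as used for sums in
\cite{FS99}, nor an embedding of $\cB$ in a larger category, such as that of
\cite{K24}. We have not found this proof of Theorem~\ref{can} in the
literature.

\begin{thebibliography}{99}

\bibitem{BFSS90} E.~S. Bainbridge, P.~J. Freyd, A.~Scedrov and P.~J. Scott,
Functorial polymorphism, {\em Theoret. Comput. Sci.} 70 (1990), 35--64.

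\bibitem{DHPP26} H.~Devarajan, D.~J.~D. Hughes, G.~Plotkin and V.~Pratt,
Observational full completeness for multiplicative linear logic in Chu spaces,
arXiv:2612.05047 (2026).

\bibitem{DS70} E.~Dubuc and R.~Street, Dinatural transformations, in
{\em Reports of the Midwest Category Seminar IV}, Lecture Notes in Math. 137,
Springer, 1970, 126--137.

\bibitem{EK66} S.~Eilenberg and G.~M. Kelly, A generalization of the functorial
calculus, {\em J. Algebra} 3 (1966), 366--375.

\bibitem{FS99} M.~Fiore and A.~Simpson, Lambda definability with sums via
Grothendieck logical relations, in {\em Typed Lambda Calculi and Applications},
Lecture Notes in Comput. Sci. 1581, Springer, 1999, 147--161.

\bibitem{G87} J.-Y. Girard, Linear logic, {\em Theoret. Comput. Sci.} 50
(1987), 1--102.

\bibitem{GSS92} J.-Y. Girard, A.~Scedrov and P.~J. Scott, Normal forms and
cut-free proofs as natural transformations, in {\em Logic from Computer
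Science}, MSRI Publications 21, Springer, 1992, 217--241.

\bibitem{HS03} M.~Hyland and A.~Schalk, Glueing and orthogonality for models of
linear logic, {\em Theoret. Comput. Sci.} 294 (2003), 183--231.

\bibitem{K24} G.~A. Kavvos, Two-dimensional Kripke semantics II: stability and
completeness, arXiv:2406.03578 (2024).

\bibitem{MS18} G.~McCusker and A.~Santamaria, On compositionality of dinatural
transformations, in {\em Computer Science Logic 2018}, LIPIcs 119, 2018,
article 33.

\bibitem{MS21} G.~McCusker and A.~Santamaria, Composing dinatural
transformations: towards a calculus of substitution, {\em J. Pure Appl.
Algebra} 225 (2021), 106689; arXiv:2007.07576.

\bibitem{P03} Z.~Petri\'c, G-dinaturality, {\em Ann. Pure Appl. Logic} 122
(2003), 131--173. References are to the version arXiv:math/0012019.

\bibitem{Pi00} A.~M. Pitts, Parametric polymorphism and operational
equivalence, {\em Math. Structures Comput. Sci.} 10 (2000), 321--359.

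\bibitem{PA93} G.~Plotkin and M.~Abadi, A logic for parametric polymorphism, in
{\em Typed Lambda Calculi and Applications}, Lecture Notes in Comput. Sci. 664,
Springer, 1993, 361--375.

\bibitem{R83} J.~C. Reynolds, Types, abstraction and parametric polymorphism,
in {\em Information Processing 83}, North-Holland, 1983, 513--523.

\end{thebibliography}

\end{document}
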